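\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\midset}{\;|\;}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
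\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Resonance, extremal norms and the exact H\"older exponent\\
of the joint spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a compact set of matrices that preserve a proper cone and have positive
joint spectral radius, a nonresonance condition on the invariant faces is shown
to be necessary and sufficient for all nearby cone-preserving sets to have an
extremal norm. The same condition characterises Lipschitz continuity of the
joint spectral radius near the set. For polyhedral cones, and for matrix sets
without any positivity constraint, the optimal local H\"older exponent is
determined at every such set. It is the reciprocal of an integer which counts
resonances along a flag of invariant subspaces. A companion integer is the
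optimal degree of polynomial growth for the products of nearby sets. The known
exponents, $1$ for irreducible sets and $1/n$ in the worst case, are the two
extremes of this formula.
\end{abstract}

\section{Introduction}

This paper is concerned with the behaviour of extremal norms and of the joint
spectral radius near a given compact set $\cM$ of real $n\times n$ matrices.
Mason and Wirth \cite{MW} proved that if $\cM$ preserves a proper cone $K$ and
is irreducible with respect to $K$, then it has a monotone extremal norm, and
the joint spectral radius is Lipschitz continuous on the nearby cone-preserving
sets. We replace irreducibility by a condition which is necessary as well as
sufficient for these properties to hold near $\cM$. For polyhedral cones, and
in the absence of a cone, we also find the exact order of regularity when the
condition fails.

Extremal norms for sets without a common invariant subspace go back to
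Barabanov \cite{Bara}. On such sets the joint spectral radius is locally
Lipschitz continuous \cite{Wirth,Koz}. For finite sets without a common
invariant face, monotone invariant norms were constructed in \cite{GP}; the
monograph \cite{Jungers} gives further background. For general reducible sets,
Epperlein and Wirth \cite{EW} obtained pointwise H\"older continuity and
conjectured local H\"older continuity with exponent $1/n$. Colbrook and
Stepaniants \cite{CS} have recently proved this conjecture, together with a
uniform bound of order $t^{n-1}$ for normalised products of length $t$. Their
exponents are sharp in the worst case, but do not take the structure of $\cM$
into account.

The relevant structure is resonance, a concept due to Chitour, Mason and
Sigalotti \cite{CMS}. Two diagonal blocks of a block triangular set are
resonant if one switching sequence produces the maximal growth rate in both. It
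is shown in \cite{CMS} that a fixed set with joint spectral radius $1$ can have
unbounded products only in the presence of resonance, and the degree of growth
is estimated there. Protasov and Jungers \cite{PJ} showed that the converse
fails, even generically, and that the degree need not be an integer; indeed
every nonnegative degree occurs \cite{CS}. We will see that these
irregularities disappear when one asks for statements valid on a neighbourhood
of $\cM$.

Our first main result, Theorem~\ref{t:char}, holds for every proper cone. It
says that all cone-preserving sets near $\cM$ have extremal norms if and only
if no invariant face is resonant with its dual face. In that case the joint
spectral radius is Lipschitz continuous near $\cM$; otherwise it is not H\"older
continuous there with any exponent above $1/2$. The second main result,
Theorem~\ref{t:exact}, concerns polyhedral cones and unconstrained sets. We
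arrange the diagonal blocks of a triangular form of $\cM$ on a circle, count
the resonant pairs of neighbours, and maximise over all triangular forms. If
the result is $m$, then the optimal H\"older exponent near $\cM$ is $1/m$.

The expectation is expressed in \cite{MW} that Lipschitz continuity at a
$K$-irreducible set extends to neighbourhoods containing matrices which do not
preserve $K$. It follows from our results that this is false, and that the
exponent may drop to $1/n$. It is true if one of the two sets being compared is
$\cM$ itself.

From \cite{Wirth,MW} we take the use of eccentricity to pass from norms to
regularity. From \cite{CS} we take the device of replacing a nearly extremal
norm by a diagonal scaling and deleting the blocks that this scaling makes
small. The additional ingredients are an estimate across nonresonant gaps of
the scaling, and an induction over time scales in which blocks are successively
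merged.

Section~\ref{sec:prelims} collects notation and facts about ordered spaces.
Resonance and the scalings are introduced in Section~\ref{sec:res}. Extremal
norms are the subject of Section~\ref{sec:exnorms}, and the exact exponents are
established in Section~\ref{sec:reg}.

\subsection{Preliminaries}
\label{sec:prelims}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and
$\B$ for the closed unit ball of $\R^{n\times n}$. Sets of matrices called
$\cM$ or $\cN$ are nonempty and compact, and neighbourhoods refer to the
Hausdorff distance $H$. The set of products of $t$ factors from $\cM$ is
$\cS_t(\cM)$, with $\cS_0=\{I\}$, and $\cS(\cM):=\bigcup_t\cS_t(\cM)$. For a
norm $v$ on $\R^n$, the dual norm is $v^*$, the operator norm is again $v$, and
$v(\cM):=\sup_{A\in\cM}v(A)$. The eccentricity of $v$ is
$\ecc(v):=\max_{|x|=1}v(x)/\min_{|x|=1}v(x)$.

Let $K\subset\R^n$ be a proper cone, that is, closed, convex, pointed and with
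nonempty interior. We write $x\le z$ if $z-x\in K$. The dual cone is $K^*$, and
$\pi(K):=\{A\midset AK\subset K\}$. A face is a convex subcone $F$ such that
$0\le x\le z\in F$ implies $x\in F$. If $F$ is nontrivial, i.e.\
$F\ne\{0\},K$, then its dual face $F^\triangle:=K^*\cap F^\perp$ is not
$\{0\}$. If $F$ is invariant under $A\in\pi(K)$, then $F^\triangle$ is
invariant under $A^T$. A set $\cM\subset\pi(K)$ is $K$-irreducible if it has no
nontrivial invariant face; this is equivalent to the definition in
\cite[Section~2]{MW}. By pointedness, $\pm x\le z$ implies $|x|\le C|z|$ with a
constant depending only on $K$.

A norm $v$ is called \emph{regular} if
\begin{enumerate}
\item[(R1)] $\pm x\le z$ implies $v(x)\le v(z)$;
\item[(R2)] for every $x$ there is a $z$ with $\pm x\le z$ and $v(z)=v(x)$.
\end{enumerate}
Regular norms are monotone, and they are absolute if $K$ is simplicial. We fix
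$u\in\intt K$ and the regular norm
$\|x\|_u:=\min\{\lambda\ge0\midset\pm x\le\lambda u\}$. The next lemma is
standard; part (ii) is a form of the Grosberg--Krein theorem.

\begin{lemma}
\label{l:regular}
\begin{enumerate}
\item Let $\cS\subset\pi(K)$ be a semigroup containing $I$ with
$\Lambda:=\sup_{S\in\cS}\|S\|_u<\infty$. There is a regular norm $v$ with
$v(\cS)\le1$ and $\|\cdot\|_u\le v\le\Lambda\|\cdot\|_u$.
\item If $v$ is regular, then for every $y$ there is a $y^+$ with
$y^+\pm y\in K^*$ and $v^*(y^+)\le v^*(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $v_0(z):=\sup_{S\in\cS}\|Sz\|_u$ and
$v(x):=\min\{v_0(z)\midset\pm x\le z\}$. This is a seminorm. The lower bound
follows from $\|x\|_u\le\|z\|_u\le v_0(z)$ and the upper bound from the choice
$z=\|x\|_uu$. Transitivity of the order gives (R1). A minimiser $z$ satisfies
(R2), and $v(Sx)\le v_0(Sz)\le v_0(z)=v(x)$.

(ii) The function $\varphi(z):=\max\{\ip yx\midset\pm x\le z\}$ on $K$ is
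positively homogeneous and superadditive, and
$|\ip yz|\le\varphi(z)\le v^*(y)v(z)$. By the Hahn--Banach sandwich theorem
there is a linear functional $y^+$ which is at least $\varphi$ on $K$ and at
most $v^*(y)v$ on $\R^n$.
\end{proof}

\begin{lemma}
\label{l:pert}
Suppose that all products of at most $\tau$ matrices from a set $\cA$,
including the empty product, have norm at most $\kappa$. Then all products of
at most $\tau$ matrices $A+E$, with $A\in\cA$ and $E$ real or complex,
$\|E\|\le\eta$, have norm at most $\kappa e^{\kappa\eta\tau}$.
\end{lemma}

\begin{proof}
In the expanded product there are at most $\binom\tau j$ terms with $j$ factors
$E$. Each has norm at most $\kappa^{j+1}\eta^j$.
\end{proof}

\section{Linear Inclusions and Resonance}
\label{sec:res}

The joint spectral radius of the inclusion
$x(t+1)\in\{Ax(t)\midset A\in\cM\}$ is
\[
\rho(\cM):=\lim_{t\to\infty}\max\{\|S\|\midset S\in\cS_t(\cM)\}^{1/t}.
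\]
A norm $v$ is \emph{extremal} if $v(\cM)=\rho(\cM)$. We use the following facts.
For the first four see \cite{Bara,Wirth,Jungers}; the last is
\cite[Theorem~2.1]{CS}.
\begin{enumerate}
\item[(J1)] $\rho(\cM)=\inf_vv(\cM)$ and $\rho(\cS_t(\cM))=\rho(\cM)^t$.
\item[(J2)] The joint spectral radius of a block triangular set is the largest
of those of its diagonal blocks.
\item[(J3)] The function $\rho$ is continuous.
\item[(J4)] If $\rho(\cM)=1$ and $\cM$ has no nontrivial invariant subspace,
then $\cS(\cM)$ is bounded.
\item[(J5)] If $\rho(\cM)=1$ and $\cM\subset L\B$, then
$\|S\|\le\Theta_n(Lt)^{n-1}$ for all $t\ge1$ and $S\in\cS_t(\cM)$, where
$\Theta_n$ depends only on $n$.
\end{enumerate}
For every norm $v$ we have
\begin{equation}
\label{eq:ecc}
\rho(\cN)\le v(\cN)\le v(\cM)+\ecc(v)H(\cM,\cN).
\end{equation}

\smallskip
\noindent{\bf A. Resonance}

A \emph{section} of $\cM$ is a quotient $W=V'/V$ of two invariant subspaces
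$V\subsetneq V'$. The map induced on $W$ by $A$ is denoted by $A_W$. Two
sections are \emph{resonant}, written $W\sim W'$, if
\[
\rho(\{A_W\otimes A_{W'}\midset A\in\cM\})=\rho(\cM)^2 .
\]
The left hand side is the growth rate of $\|S_W\|\,\|S_{W'}\|$ and never
exceeds the right hand side. Let $\rho(\cM)=1$. If $W\sim W'$, then for every
$t$ there is an $S\in\cS_t(\cM)$ with $\|S_W\|\,\|S_{W'}\|\ge1$, for any choice
of operator norms. If $W\not\sim W'$, these products tend to $0$ uniformly as
$t\to\infty$. If $W$ and $W'$ are subdivided by further invariant subspaces,
then by (J2) they are resonant if and only if some piece of $W$ is resonant
with some piece of $W'$.

\begin{definition}
\label{d:Kres}
Let $K$ be a proper cone. A set $\cM\subset\pi(K)$ is \emph{$K$-resonant} if it
has a nontrivial invariant face $F$ with
$\spn F\sim\R^n/(F^\triangle)^\perp$. Otherwise it is \emph{$K$-nonresonant}.
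\end{definition}

The norm of $S$ on $\R^n/(F^\triangle)^\perp$ is that of $S^T$ on
$\spn F^\triangle$. Thus $K$-resonance means that the same switching sequences
give maximal growth on a face and, for the adjoint system, on its dual face.
Every $K$-irreducible set is $K$-nonresonant. So is the pair
$\left[\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right]$,
$\left[\begin{smallmatrix}0&1\\0&1\end{smallmatrix}\right]$ for $K=\R^2_+$,
although it is reducible and both diagonal blocks have joint spectral radius
$1$.

In the next definition $\cP$ is either $\R^{n\times n}$ or $\pi(K)$ for a
polyhedral proper cone $K$. An invariant subspace of $\cM\subset\cP$ is
\emph{admissible} if, in the second case, it is the span of a face; in the
first case there is no restriction.

\begin{definition}
\label{d:index}
For a flag $\{0\}=V_0\subsetneq\dots\subsetneq V_q=\R^n$ of admissible subspaces
put $W_i:=V_i/V_{i-1}$ and $W_{q+1}:=W_1$. The \emph{growth index} and the
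\emph{resonance index} of $\cM$ in $\cP$ are
\[
w_\cP(\cM):=\max\#\{1\le i<q\midset W_i\sim W_{i+1}\},\qquad
m_\cP(\cM):=\max\#\{1\le i\le q\midset W_i\sim W_{i+1}\},
\]
where the maxima are over all such flags, of any length $q\ge1$.
\end{definition}

The $W_i$ are not required to be irreducible. Clearly $1\le m_\cP\le n$ and
$w_\cP\le m_\cP\le w_\cP+1$. Moreover $m_\cP=1$ if and only if $w_\cP=0$, since
$W_i\sim W_{i+1}$ with $i<q$ implies $V_i\sim\R^n/V_i$.

\begin{example}
Given a graph on $\{1,\dots,n\}$, $n\ge3$, with at least one edge, let $\cM$
consist of the diagonal matrices whose diagonals are the indicator vectors of
the edges. Two coordinate axes are resonant precisely if they are joined by an
edge. Hence, for $\cP=\R^{n\times n}$ or $\cP=\pi(\R^n_+)$, we have $m_\cP=n$ if
and only if the graph has a Hamiltonian cycle. For a path with three vertices
$w_\cP=m_\cP=2$, while for a triangle $w_\cP=2$ and $m_\cP=3$.
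\end{example}

The absence of resonance will be exploited through the following lemma. Note
that the matrices need not be triangular.

\begin{lemma}
\label{l:two}
Let $\cA$ be a set of real or complex $2\times2$ block matrices, let
$\kappa\ge1$, $\eta\ge0$, $L\ge1$ and $\tau\le\infty$. Assume that the products
$S$ of matrices from $\cA$ satisfy
\begin{enumerate}
\item[(a)] $\|S_{11}\|,\|S_{22}\|\le\kappa$ if the length is at most $\tau$;
\item[(b)] $\min\{\|S_{11}\|,\|S_{22}\|\}\le1/(4\kappa)$ if the length lies in
$[L,2L)$;
\item[(c)] $\|S_{12}\|\le\eta$ if the length is less than $2L$.
\end{enumerate}
Then $\|S_{12}\|\le4\kappa^2\eta$ for all products of length at most $\tau$.
\end{lemma}

\begin{proof}
We use induction on the length, which by (c) may be taken to be at least $2L$.
Write $S=Q_j\cdots Q_1$ with factors of lengths in $[L,2L)$. Let $i$ be the
largest index with $\|(Q_i)_{11}\|\le1/(4\kappa)$, and $i=0$ if there is none.
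Put $X:=Q_j\cdots Q_{i+1}$ and $Y:=Q_i\cdots Q_1$. If $i>0$, write $Y=Q_iY'$.
By the induction hypothesis
\[
\|Y_{12}\|=\|(Q_i)_{11}Y'_{12}+(Q_i)_{12}Y'_{22}\|
\le\frac{4\kappa^2\eta}{4\kappa}+\eta\kappa=2\kappa\eta .
\]
If $i<j$, then $\|(Q_{i+1})_{22}\|\le1/(4\kappa)$, and writing $X=X'Q_{i+1}$
gives $\|X_{12}\|\le2\kappa\eta$ in the same way. Both bounds are trivial for
empty products. The claim follows from $S_{12}=X_{11}Y_{12}+X_{12}Y_{22}$.
\end{proof}

\begin{remark}
\label{r:tri}
Suppose that $\cM$ is block triangular, that its diagonal blocks generate
bounded semigroups, and that $\rho(\{A_{ii}\otimes A_{jj}\midset A\in\cM\})<1$
for $i\neq j$. Then Lemma~\ref{l:two}, (J2) and induction on the number of
blocks show that $\cS(\cM)$ is bounded. This is essentially
\cite[Theorem~10]{CMS}.
\end{remark}

\smallskip
\noindent{\bf B. Graded Sequences}

We will argue with sequences indexed by $\nu\to\infty$. The index is usually
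suppressed and we pass to subsequences freely. The word \emph{bounded} and the
symbols $\lesssim$, $\asymp$, $o(1)$ refer to estimates that are uniform in
$\nu$ and in the choice of the matrices and vectors involved.

Fix an orthogonal decomposition $\R^n=X_1\oplus\dots\oplus X_q$. For intervals
$Y,Y'\subset\{1,\dots,q\}$ the corresponding block of $A$ is $A_{YY'}$. A
\emph{cut} is an index $c\in\{1,\dots,q-1\}$; it separates $i<j$ if
$i\le c<j$. The \emph{upper corner} of $A$ at $c$ consists of the blocks
$A_{ij}$ with $i\le c<j$, and the \emph{lower corner} of the blocks $A_{ji}$.
For $g=(g_1,\dots,g_{q-1})$ with $g_c\ge1$ put
\[
s_i:=g_1\cdots g_{i-1},\qquad D_g:=\diag(s_1I,\dots,s_qI),\qquad
A^g:=D_gAD_g^{-1}.
\]
Thus $g_c$ divides the upper corner at $c$ and multiplies the lower corner.

A \emph{graded sequence} $(\cA,g)$ consists of a convergent sequence of compact
sets $\cA=\cA_\nu$ and of vectors $g=g(\nu)$, such that $g_c\to\infty$ for all
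$c$ and $\cA^g$ is bounded. It is \emph{stable} if $\cS(\cA^g)$ is bounded. The
limit of $\cA$ is block upper triangular. Any limit of $\cA^g$ is block lower
triangular, with the same diagonal blocks. So in the stable case these blocks
generate bounded semigroups. We write $i\sim j$ if
$\rho(\{A_{ii}\otimes A_{jj}\midset A\in\lim\cA\})\ge1$, and $Y\sim Y'$ if
$i\sim j$ for some $i\in Y$, $j\in Y'$.

\begin{lemma}
\label{l:flag}
Let $\cN_\nu\to\cM$ and let $v_\nu$ be norms with $v_\nu(\cN_\nu)\le1$. Along a
subsequence there are a decomposition as above, orthogonal matrices $O\to I$,
numbers $\lambda>0$ and vectors $g$ with $g_c\to\infty$ such that
\begin{equation}
\label{eq:john}
v(x)\asymp\lambda|D_gOx|.
\end{equation}
With $\cA:=O\cN O^T$ the pair $(\cA,g)$ is a stable graded sequence with limit
$\cM$, so the spaces $V_i:=X_1\oplus\dots\oplus X_i$ are $\cM$-invariant. If $K$
is polyhedral and the norms are regular, the $V_i$ can be taken to be spans of
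faces.
\end{lemma}

\begin{proof}
By John's ellipsoid theorem, $|Tx|\le v(x)\le\sqrt n\,|Tx|$ for some positive
definite $T$. We may assume that orthonormal eigenbases of $T$ converge, and
that each ratio of consecutive eigenvalues is bounded or tends to infinity.
Group the eigenvalues with bounded ratios, in increasing order. Let $X_i$ be
spanned by the limit eigenvectors of the $i$th group, and let $O$ map the
eigenbasis to its limit. This gives \eqref{eq:john}. Stability follows from
\eqref{eq:john} and $v(\cN)\le1$.

In the polyhedral case let $e_1,\dots,e_r$ span the extreme rays. Group these
instead, according to the values $v(e_j)$, and let $\sigma_i$ be a value from
the $i$th group. Let $F_i$ be the cone generated by the first $i$ groups and
$V_i:=\spn F_i$. Then $v(x)\lesssim\sigma_i|x|$ on $V_i$, so the $V_i$ increase
strictly. Put $X_i:=V_i\cap V_{i-1}^\perp$. If $x=\sum c_je_j$ with $c_j\ge0$,
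then $c_jv(e_j)\le v(x)$. Therefore a fixed $x$ with $0\le x\le z\in F_i$
involves only the first $i$ groups, and $F_i$ is a face. An arbitrary $x$ is the
difference of the vectors $(z\pm x)/2\in K$, with $z$ from (R2), and these have
norm at most $v(x)$. So $x=\sum c_je_j$ with $|c_j|v(e_j)\le2v(x)$. The
$X_i$-component $x_i$ of $x$ depends only on the groups $i,\dots,q$, whence
$\sigma_i|x_i|\lesssim v(x)$. Since also $v(x)\lesssim\sum\sigma_i|x_i|$, we
obtain \eqref{eq:john} with $O=I$.
\end{proof}

\begin{lemma}
\label{l:close}
Let $(\cA,g)$ be a graded sequence and for each $c$ let $h_c$ be one of the
sequences $1$ and $g_c$. Along a subsequence the following statements hold.
\begin{enumerate}
\item The sets $\cA^h$ converge to a set $\cL$, and $S\mapsto S_{YY}$ is
multiplicative on $\cS(\cL)$ for every interval $Y$. If $Y\not\sim Y'$, then
$\rho(\{A_{YY}\otimes A_{Y'Y'}\midset A\in\cL\})<1$. In this case, for every
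$\theta>0$ there is an $L$ such that $\|Q_{YY}\|\,\|Q_{Y'Y'}\|\le\theta$ for all
large $\nu$ and all $Q\in\cS_\ell(\cA^h)$, $L\le\ell<2L$.
\item Let $\tau=\tau_\nu\le\infty$ and $\{1,\dots,c\}\not\sim\{c+1,\dots,q\}$. If
the products of at most $\tau$ matrices from $\cA^h$ are bounded, then this
remains true when $h_c$ is replaced by $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The blocks of $A^h$ above the diagonal are bounded by those of $A$, and the
blocks below by those of $A^g$. At a cut $c$ the upper corner is $O(1/h_c)$ and
the lower corner is $O(h_c/g_c)$. So at every cut one of the two corners
vanishes on $\cL$. This gives multiplicativity, and repeated use of (J2) gives
the bound for the joint spectral radius. The last statement follows because
only products of bounded length are involved.

(ii) Apply Lemma~\ref{l:two} to $\cA^h$, split at $c$. Condition (b) holds by
(i). Condition (c) holds with $\eta\lesssim1/h_c$, as $\cA$ is bounded. Hence
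the upper corners of the products are $O(1/h_c)$. Replacing $h_c$ by $1$
multiplies the upper corner by $h_c$, divides the lower corner by $h_c$, and
changes nothing else.
\end{proof}

\section{Extremal Norms}
\label{sec:exnorms}

We first show that nonresonance bounds the normalised semigroups of all nearby
positive inclusions by one constant.

\begin{theorem}
\label{t:bounded}
Let $K$ be a proper cone and let $\cM\subset\pi(K)$ be $K$-nonresonant with
$\rho(\cM)>0$. There is a constant $C$ such that $\|S\|\le C\rho(\cN)^t$ for all
$\cN\subset\pi(K)$ near $\cM$, all $t\ge0$ and all $S\in\cS_t(\cN)$.
\end{theorem}

\begin{proof}
Let $\rho(\cM)=1$ and suppose that the claim fails. By (J3) there are
$\cN=\cN_\nu\subset\pi(K)$ with $\rho(\cN)=1$, $H(\cN,\cM)\le\nu^{-2}$ and
$\sup\{\|S\|_u\midset S\in\cS(\cN)\}>\nu$. The supremum of $\|S\|_u$ over
$\cS(\cN/(1+\varepsilon))$ is continuous in $\varepsilon>0$ and equals $1$ for
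large $\varepsilon$. We may thus choose $\varepsilon$ so that it equals $\nu$.
By (J5) we have $\varepsilon\lesssim\nu^{-1/n}$. Lemma~\ref{l:regular} provides
regular norms $v$ with $v(\cN)\le1+\varepsilon$ and
$|x|\lesssim v(x)\lesssim\nu|x|$. By \eqref{eq:ecc},
\begin{equation}
\label{eq:vM}
v(\cM)\le1+O(\nu^{-1/n}).
\end{equation}
Apply Lemma~\ref{l:flag} to $\cN/(1+\varepsilon)$. Then $\lambda\gtrsim1$ and
$\lambda s_q\lesssim\nu$. All products from $\cA$ are $O(s_q)$, and some have
norm of order $\nu$. Hence $\lambda\asymp1$, $s_q\asymp\nu$ and $q\ge2$. Put
$V:=X_1$.

\emph{Step 1: $1\sim b$ for some $b>1$.} Otherwise Lemma~\ref{l:close}\,(ii)
allows us to replace $g_1$ by $1$. All products from $\cA$ are then
$O(s_q/g_1)=o(\nu)$, which is false.

\emph{Step 2: a face.} For $x\in V$ we have $v(O^Tx)\lesssim1$. By (R2) there
are $z_\nu\ge\pm O^Tx$ with $v(z_\nu)\lesssim1$. By \eqref{eq:john} they have a
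limit point $z\in V$, and $z\ge\pm x$. So $V$ is spanned by $V\cap K$. The face
\[
F:=\{x\midset 0\le x\le z\text{ for some }z\in V\cap K\}
\]
is nonzero and $\cM$-invariant, $V\subset\spn F$, and
$F^\triangle=K^*\cap V^\perp$. There is an $L$ such that
$\|Q_V\|\,|Q^Ty|\le|y|/4$ for all $Q\in\cS_L(\cM)$ and $y\in F^\triangle$. This
follows from nonresonance if $F\ne K$ and is trivial if $F=K$. Let $P_V$ be the
orthogonal projection onto $V$. By compactness there is a $\beta>0$ such that
\begin{equation}
\label{eq:half}
\|Q_V\|\,|Q^Ty|\le\tfrac12|y|\qquad\text{if }Q\in\cS_L(\cM),\ y\in K^*,\
|P_Vy|\le\beta|y|.
\end{equation}

\emph{Step 3: a contradiction.} From $v^*(y)\asymp|D_g^{-1}Oy|$ we get
\begin{equation}
\label{eq:dual}
|y|\lesssim\nu v^*(y),\qquad |P_Vy|\lesssim v^*(y)+o(|y|),\qquad
v^*(y)=o(|y|)\ \text{ for }y\in V^\perp .
\end{equation}
Let $j:=\lceil2\log_2\nu\rceil$. By Step 1 there is a product $S=Q_j\cdots Q_1$,
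$Q_i\in\cS_L(\cM)$, with $\|S_{11}\|\,\|S_{bb}\|\ge1$. The diagonal blocks of
$\cM$ generate bounded semigroups. Therefore $\|S_V\|\gtrsim1$, and there is a
unit vector $y\in X_b$ such that the $X_b$-components of all the vectors
$y_i:=(Q_j\cdots Q_{i+1})^Ty$, $0\le i\le j$, have norm $\gtrsim1$. Take $y^+$
from Lemma~\ref{l:regular}\,(ii) and put $y_i^+:=(Q_j\cdots Q_{i+1})^Ty^+$.
Then $y_i^+\pm y_i\in K^*$, so $|y_i^+|\gtrsim1$. On the other hand, by
\eqref{eq:vM} and \eqref{eq:dual},
\[
v^*(y_i^+)\le v(\cM)^{jL}\,v^*(y)=o(1).
\]
Thus $|P_Vy_i^+|=o(|y_i^+|)$, and for large $\nu$ the estimate \eqref{eq:half}
gives $\|(Q_i)_V\|\,|y_{i-1}^+|\le|y_i^+|/2$ for all $i$. Multiplying these
inequalities we arrive at
\[
1\lesssim\|S_V\|\,|y_0^+|\le2^{-j}|y^+|\lesssim\nu^{-1},
\]
which is absurd.
\end{proof}

The hypothesis of Theorem~\ref{t:bounded} cannot be weakened.

\begin{theorem}
\label{t:char}
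Let $K$ be a proper cone and $\cM\subset\pi(K)$ with $\rho(\cM)>0$. Taking
neighbourhoods among the compact subsets of $\pi(K)$, the following are
equivalent.
\begin{enumerate}
\item $\cM$ is $K$-nonresonant.
\item All sets in a neighbourhood of $\cM$ have regular extremal norms, with a
common bound for their eccentricity.
\item All sets in a neighbourhood of $\cM$ have an extremal norm.
\item $\rho$ is Lipschitz continuous on a neighbourhood of $\cM$.
\item $\rho$ is H\"older continuous with some exponent greater than $1/2$ on a
neighbourhood of $\cM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:bounded} and Lemma~\ref{l:regular} show that (i) implies (ii).
Clearly (ii) implies (iii), and by \eqref{eq:ecc} it implies (iv) and hence (v).

Now let $\rho(\cM)=1$ and let $F$ be a face as in Definition~\ref{d:Kres}. Fix
$f\in\intt K^*$, and for $\theta,\delta>0$ consider the subsets
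\[
\cN:=\cM+\theta\{xy^T\midset x\in F,\ y\in F^\triangle,\ |x|,|y|\le1\},\qquad
\cN_\delta:=\cN+\delta uf^T
\]
of $\pi(K)$. The matrices $xy^T$ vanish on $\spn F$ and map into $\spn F$, so
$\rho(\cN)=1$ by (J2). We claim that $\rho(\cN_\delta)\ge1+\sqrt{c_1\theta\delta}$
for a constant $c_1>0$. As $\theta$ is arbitrary, this excludes (v), and by
\eqref{eq:ecc} it also excludes (iii).

By resonance there is a $c_0>0$ such that for every $t$ we find
$S=A_t\cdots A_1\in\cS_t(\cM)$ and unit vectors $x_0\in F$, $y_t\in F^\triangle$
with $|Sx_0|\,|S^Ty_t|\ge c_0$. Define unit vectors $x_s\in F$,
$y_s\in F^\triangle$ and positive numbers $\alpha_s,\beta_s$ by
$A_sx_{s-1}=\alpha_sx_s$ and $A_s^Ty_s=\beta_sy_{s-1}$. Then
$\prod_s\alpha_s\beta_s\ge c_0$. Consider the trajectory
\[
z_0:=u,\qquad z_s:=(A_s+\theta x_sy_{s-1}^T+\delta uf^T)z_{s-1}
\]
of $\cN_\delta$, and put $a_s:=\max\{a\midset ax_s\le z_s\}$ and
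$b_s:=\ip{y_s}{z_s}$. Since $u$ and $f$ are interior points, there is a $c_1>0$,
depending only on them and on $K$, such that
\[
a_s\ge\alpha_sa_{s-1}+\theta b_{s-1},\qquad
b_s\ge\beta_sb_{s-1}+c_1\delta a_{s-1}.
\]
By the Cauchy--Schwarz inequality,
$a_sb_s\ge(\sqrt{\alpha_s\beta_s}+\sqrt{c_1\theta\delta})^2a_{s-1}b_{s-1}$. The
geometric mean is superadditive, so
\[
\bigl(a_tb_t/(a_0b_0)\bigr)^{1/(2t)}\ge c_0^{1/(2t)}+\sqrt{c_1\theta\delta}.
\]
Here $a_0b_0$ is bounded below and $a_tb_t/|z_t|^2$ is bounded above,
independently of $t$. The claim follows as $t\to\infty$.
\end{proof}

The existence statement extends to semigroups with a continuous time parameter,
such as those generated by differential inclusions or by the systems with jumps
treated in \cite{MW}.

\begin{corollary}
\label{c:semi}
Let $K$ be a proper cone and let $\cS_t\subset\pi(K)$, $t\ge0$, satisfy
$\cS_0=\{I\}$ and $\cS_{s+t}=\cS_s\cS_t$. Assume that $\bigcup_{t\le1}\cS_t$ is
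bounded and that $r:=\lim_{t\to\infty}\sup_{S\in\cS_t}\|S\|^{1/t}>0$. If
$\cl\cS_T$ is $K$-nonresonant for some $T>0$, then there is a regular norm $v$
with $v(\cS_t)\le r^t$ for all $t\ge0$.
\end{corollary}

\begin{proof}
We have $\rho(\cl\cS_T)=r^T$. Each element of $\cS_t$ is a product of
$\lfloor t/T\rfloor$ elements of $\cS_T$ and one element of some $\cS_s$, $s<T$.
By Theorem~\ref{t:bounded} the semigroup $\bigcup_tr^{-t}\cS_t$ is bounded, and
Lemma~\ref{l:regular} applies.
\end{proof}

The extremal norm theorem of \cite{MW} is the case in which $\cS_T$ has no
nontrivial invariant face.

\section{Regularity of the Joint Spectral Radius}
\label{sec:reg}

Theorem~\ref{t:char} does not say how much regularity remains at a resonant
set. The indices of Definition~\ref{d:index} answer this question.

\begin{theorem}
\label{t:exact}
Let $\cP=\R^{n\times n}$, or $\cP=\pi(K)$ for a polyhedral proper cone $K$. Let
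$\cM\subset\cP$ with $\rho(\cM)>0$, and put $w:=w_\cP(\cM)$, $m:=m_\cP(\cM)$.
Neighbourhoods are taken among the compact subsets of $\cP$.
\begin{enumerate}
\item There is a constant $C$ such that for all $\cN,\cN'$ in a neighbourhood of
$\cM$
\begin{align}
\|S\|&\le Ct^w\rho(\cN)^t\qquad(t\ge1,\ S\in\cS_t(\cN)),\label{eq:growth}\\
|\rho(\cN)-\rho(\cN')|&\le C\,H(\cN,\cN')^{1/m}.\label{eq:holder}
\end{align}
\item Both exponents are optimal. Every neighbourhood of $\cM$ contains a set
$\cN$ with
\[
\limsup_{t\to\infty}\ t^{-w}\rho(\cN)^{-t}\max_{S\in\cS_t(\cN)}\|S\|>0 .
\]
It also contains a set $\cN$ and, for small $\delta>0$, sets $\cN_\delta$ with
$H(\cN,\cN_\delta)=O(\delta)$ and
$\rho(\cN_\delta)-\rho(\cN)\ge c\,\delta^{1/m}$, where $c>0$.
\end{enumerate}
\end{theorem}

For (i) we follow the products through successive time scales. On each scale
only a set of at most $w$ cuts contributes to the growth. When one of these
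cuts has used up its factor $g_c$, the two adjacent blocks are merged and a new
set of cuts is chosen.

Let $w\ge0$ and $m\ge\max\{w,1\}$ be integers. A graded sequence is of
\emph{type $(w,m)$} if the following holds for every partition of
$\{1,\dots,q\}$ into consecutive intervals $Z_0,\dots,Z_p$ with
$Z_{a-1}\sim Z_a$ for all $a$: we have $p\le w$, and if $p=m$, then
$Z_0\not\sim Z_p$.

\begin{lemma}
\label{l:stage}
Let $(\cA,g)$ be a stable graded sequence of type $(w,m)$. Let $J$ be a set of
cuts that separates all pairs $i<j$ with $i\sim j$, and is minimal with respect
to inclusion. Let $\tau=\tau_\nu\ge1$ be integers with $\tau\le g_c$ for
$c\in J$. Put $h_c:=\tau$ for $c\in J$ and $h_c:=1$ otherwise. Then $\#J\le w$.
Along a subsequence, the products of at most $\tau$ matrices
\[
(A+E)^h,\qquad A\in\cA,\quad E\in\mathbb{C}^{n\times n},\quad\|E\|\le\tau^{-m},
\]
are bounded.
\end{lemma}

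\begin{proof}
The cuts in $J$ divide $\{1,\dots,q\}$ into intervals $Z_0,\dots,Z_p$. By
minimality each of these cuts is the only one to separate some resonant pair.
So $Z_{a-1}\sim Z_a$ for all $a$, and $\#J=p\le w\le m$.

In the rest of the proof all products have length at most $\tau$. Write
$A=\hat A+R$, where $R$ consists of the blocks $A_{Z_aZ_b}$ with $a<b$. Both
$R^g$ and $R^h$ are $O(1/\tau)$. By stability and Lemma~\ref{l:pert}, the
products of the matrices $\hat A^g$ are bounded. They are block lower
triangular with respect to $Z_0,\dots,Z_p$, so the products of the matrices
$(A^g)_{Z_aZ_a}$ are bounded too. No two distinct indices in $Z_a$ are
resonant. We can therefore apply Lemma~\ref{l:close}\,(ii) to the graded
sequence formed by these blocks, once for each cut inside $Z_a$. It follows
that the products of the unscaled matrices $A_{Z_aZ_a}$ are bounded.

If $S$ is a product of matrices $\hat A$, then the diagonal blocks
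$(S^h)_{Z_aZ_a}$ are products of this kind. The blocks $(S^h)_{ij}$ below them
are no larger than $(S^g)_{ij}$, because $h\le g$. Hence the products of the
matrices $\hat A^h$ are bounded.

The block $(E^h)_{Z_aZ_b}$ has norm at most $\tau^{a-b-m}$. If $p<m$, then
$R^h+E^h=O(1/\tau)$ and Lemma~\ref{l:pert} finishes the proof. If $p=m$, there
is one exceptional block $E':=(E^h)_{Z_pZ_0}$, with $\|E'\|\le1$. Adding these
blocks to the factors $\hat A^h$ changes only the $(Z_p,Z_0)$ block of their
product. The change is the upper right block of the corresponding product of
the matrices
\[
\begin{bmatrix}A_{Z_pZ_p}&E'\\0&A_{Z_0Z_0}\end{bmatrix}.
\]
Since $Z_0\not\sim Z_p$, it is bounded by Lemmas~\ref{l:two} and
\ref{l:close}\,(i). What remains of $R^h+E^h$ is $O(1/\tau)$, and we conclude
with Lemma~\ref{l:pert} as before.
\end{proof}

\begin{proposition}
\label{p:scales}
Let $(\cA,g)$ be a stable graded sequence of type $(w,m)$. Let $t=t_\nu\ge1$ be
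integers and let $\delta=\delta_\nu\ge0$ satisfy $\delta t^m\to0$. Along a
subsequence, the products of at most $t$ matrices from $\cA$ are $O(t^w)$, and
$\rho(\cA+\delta\B)^t$ is bounded.
\end{proposition}

\begin{proof}
We use induction on $q$. Choose $J$ as in Lemma~\ref{l:stage}. Suppose first
that along a subsequence $t\le g_c$ for all $c\in J$; this includes the case
$q=1$. Then both claims follow from that lemma with $\tau=t$, as
$\|D_h\|\,\|D_h^{-1}\|\le\tau^w$.

Otherwise put $\tau:=\lfloor\min_{c\in J}g_c\rfloor$, so that $\tau\le t$ and
$\tau\to\infty$. With $h$ as in Lemma~\ref{l:stage}, the sets
\[
\cA':=\cS_\tau(\cA)^h
\]
are bounded, and we may assume that they converge. We may also assume that each
ratio $g_c/h_c$ is bounded or tends to infinity. At least one is bounded. Merge
the blocks across the cuts with bounded ratio, and let $g'$ consist of the
other ratios. Since $(\cA')^{g/h}=\cS_\tau(\cA^g)$, the pair $(\cA',g')$ is a
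stable graded sequence with fewer than $q$ blocks.

We show that it is again of type $(w,m)$. It suffices to prove that two new
blocks $Y,Y'$, viewed as intervals of old indices, are nonresonant for $\cA'$
whenever they are nonresonant for $\cA$. Given $\theta>0$, take $L$ from
Lemma~\ref{l:close}\,(i) for the scaling $g$. Write $P\in\cS_\tau(\cA^g)$ as
$P=P'Q$, where $Q$ has length $L$. By Lemma~\ref{l:stage} both factors are of
the form $B^{g/h}$ with $B$ bounded. So their blocks above the new diagonal are
$o(1)$. Both are bounded by stability, and therefore
$P_{YY}=P'_{YY}Q_{YY}+o(1)$, and likewise for $Y'$. This gives
\[
\|P_{YY}\|\,\|P_{Y'Y'}\|\le C\theta+o(1)
\]
with $C$ independent of $\theta$, so the left hand side tends to $0$. The
diagonal blocks of the elements of $\cA'$ arise from those of $P$ by scalings
with bounded condition number. Hence $A_{YY}\otimes A_{Y'Y'}=0$ for all
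$A\in\lim\cA'$, as required.

Let $t':=\lceil t/\tau\rceil\le2t/\tau$. If $S$ is a product of at most $t$
matrices from $\cA$, then $S^h$ is a product of at most $t'$ matrices from
$\cA'$ and one bounded factor. The induction hypothesis yields
$\|S\|\lesssim\tau^w(t')^w\lesssim t^w$.

Finally, let $\kappa$ be the bound in Lemma~\ref{l:stage}. For $A_s\in\cA$ and
$\|E_s\|\le\tau^{-m}$, the product of the matrices $(A_s+zE_s)^h$,
$1\le s\le\tau$, is a polynomial in $z$ bounded by $\kappa$ on the complex unit
disc. By the Schwarz lemma it differs from its value at $0$ by at most
$2\kappa|z|$. Taking $z=\delta\tau^m$ we find
\[
\cS_\tau(\cA+\delta\B)^h\subset\cA'+\delta'\B,\qquad
\delta':=2\kappa\delta\tau^m .
\]
As $\delta'(t')^m\to0$, the induction hypothesis bounds
$\rho(\cA+\delta\B)^{\tau t'}\le\rho(\cA'+\delta'\B)^{t'}$. Since
$t\le\tau t'$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}\,(i)]
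Let $\rho(\cM)=1$. Consider sequences $\cN\to\cM$ in $\cP$ and $t\ge1$, and put
$r:=(1+\frac1{\nu t})\rho(\cN)$. The semigroup $\cS(\cN/r)$ is bounded. So there
are norms with $v(\cN/r)\le1$, which in the cone case we take to be regular.
Lemma~\ref{l:flag} gives a stable graded sequence $\cA=O\cN O^T/r$ whose flag is
admissible for $\cM$. A partition into intervals corresponds to a coarser
admissible flag. By Definition~\ref{d:index} the sequence is thus of type
$(w,m)$.

If \eqref{eq:growth} fails for every constant and neighbourhood, we can choose
$\cN$, $t$ and $S\in\cS_t(\cN)$ with $\|S\|>\nu t^w\rho(\cN)^t$. But
Proposition~\ref{p:scales} gives
$\|S\|\lesssim t^wr^t\lesssim t^w\rho(\cN)^t$.

If \eqref{eq:holder} fails, there are $\cN,\cN'\to\cM$ with
$\rho(\cN')-\rho(\cN)>\nu\delta^{1/m}$, where $\delta:=H(\cN,\cN')$. The left
hand side tends to $0$, so $t:=\lfloor\nu^{-1/2}\delta^{-1/m}\rfloor\to\infty$,
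while $\delta t^m\to0$. For large $\nu$ we have
$O\cN'O^T/r\subset\cA+2\delta\B$. Proposition~\ref{p:scales} gives
$\rho(\cN')\le r(1+O(1/t))$. Hence
$\rho(\cN')-\rho(\cN)\lesssim1/t\lesssim\nu^{1/2}\delta^{1/m}$, a contradiction.
\end{proof}

For (ii) we damp all of $\cM$ slightly, restore the resonances along a given
flag one at a time, and add couplings between the blocks.

\begin{proof}[Proof of Theorem~\ref{t:exact}\,(ii)]
Let $\rho(\cM)=1$. If $m=1$, then $w=0$ and we take $\cN=\cM$,
$\cN_\delta=(1+\delta)\cM$. So let $m\ge2$, $w\ge1$, and fix an admissible flag
$V_0\subsetneq\dots\subsetneq V_q$ with $q\ge2$ and at least one resonant pair
of neighbours. For an admissible $V$ put $V^+:=V\cap K$ and
$V^-:=V^\perp\cap K^*$ in the cone case, and $V^+:=V$, $V^-:=V^\perp$ otherwise.
These sets span $V$ and $V^\perp$, because $K$ is polyhedral.

\emph{Step 1: atoms.} Refine the flag to a maximal admissible flag, and call its
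successive quotients $U=V'/V$ \emph{atoms}. In the cone case the image $K_U$ of
$(V')^+$ is a proper polyhedral cone in $U$ without nontrivial invariant faces.
In the other case $U$ has no nontrivial invariant subspace, and we read $K_U$
and $K_U^*$ as $U$ and $U^*$. By Theorem~\ref{t:bounded} or (J4), $\cM$ generates
a bounded semigroup on $U$; this is trivial if its joint spectral radius there
is less than $1$. So $U$ has a norm $p_U$ with $p_U(\cM)\le1$, regular in the
cone case.

There is a $C_0$ such that, for every atom, each $x\in K_U$ with $p_U(x)\le1$
has a representative in $(V')^+$, and each $y\in K_U^*$ with $p_U^*(y)\le1$ has
an extension in $V^-$, of Euclidean norm at most $C_0$. In the cone case this
holds because all the cones are finitely generated and the dual of $(V')^+$ is
$K^*+(V')^\perp$. Let $\cR_U\subset\cP$ be the set of the matrices $xy^T$ formed
from all such representatives and extensions. They preserve the refined flag,
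have norm at most $1$ on $U$, and induce $0$ on the other atoms.

\emph{Step 2: the sets.} Call $i\in\{1,\dots,q\}$ resonant if
$W_i\sim W_{i+1}$. For such $i$ choose atoms $U_i$ in $W_i$ and $U_i'$ in
$W_{i+1}$ with $U_i\sim U_i'$. For small $\theta>0$ put
\[
\cT_i:=(1-\theta)\cM+\theta(\cR_{U_i}+\cR_{U_i'}),\qquad
\cT:=\bigcup_{i\text{ resonant}}\cT_i .
\]
A matrix in $\cT_i$ has norm at most $1$ on $U_i$ and $U_i'$, and at most
$1-\theta$ on all other atoms. The atoms $U_i$ and $U_i'$ lie in different
quotients $W_j$. By Remark~\ref{r:tri}, each $W_j$ therefore has a norm in which
$\cT$ is nonexpansive. Note that $(1-\theta)\cM\subset\cT$. With
$|x|,|y|\le C_0$ throughout, define
\begin{gather*}
\cC:=\bigcup_{1\le i<q}\{xy^T\midset x\in V_i^+,\ y\in V_i^-\},\qquad
\cD:=\bigcup_{1\le i\le q}\{xy^T\midset x\in V_i^+,\ y\in V_{i-1}^-\},\\
\cE:=\{xy^T\midset x\in V_q^+,\ y\in V_0^-\},\\
\cN:=(\cT+\theta\cC)\cup\bigl((1-\theta)^2\cM+\eta\cD\bigr),\qquad
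\cN_\delta:=\cN+\delta\cE .
\end{gather*}
Here $\eta\in(0,\theta]$ is so small that $(1-\theta)^2\cM+\eta\cD$ is
nonexpansive on each $W_j$. The matrices in $\cC$ induce $0$ on each $W_j$. Thus
$\rho(\cN)\le1$. Also $\cN_\delta\subset\cP$, $H(\cN,\cM)=O(\theta)$ and
$H(\cN,\cN_\delta)=O(\delta)$.

\emph{Step 3: norms for $\cN_\delta$.} Let $\delta\ge0$, $0<\varepsilon\le1$, and
let $v$ be any norm with $v(\cN_\delta)\le1+\varepsilon$. From now on the
implied constants may depend on $\theta$ and $\eta$, but not on
$\delta,\varepsilon,v$. Put $\sigma_i:=\max\{v(x)\midset x\in V_i,\ |x|\le1\}$,
so that $\sigma_1\le\dots\le\sigma_q$, and put $\sigma_{q+1}:=\sigma_1$. Taking
differences of elements of $\cN_\delta$ shows $v(\cD)\lesssim1$ and
$\delta v(\cE)\lesssim1$. The span of $\cD$ contains all $xy^T$ with $x\in V_i$,
$y\in V_{i-1}^\perp$, and $\cE$ spans $\R^{n\times n}$. It follows that
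\begin{equation}
\label{eq:steer}
\sigma_i|\ip yz|\lesssim|y|\,v(z)\quad(y\in V_{i-1}^\perp,\ z\in\R^n),
\qquad\delta\sigma_q\lesssim\sigma_1 .
\end{equation}

Let $i$ be resonant, $U:=U_i$, $U':=U_i'$, and let $k\le1/\varepsilon$ be a
positive integer. There is a product $S=A_k\cdots A_1\in\cS_k(\cM)$ with
$p_U(S)=p_{U'}(S)=1$. There are $x_0\in K_U$ and $y_k\in K_U^*$ of norm one with
$\ip{y_k}{Sx_0}=1$; in the cone case this uses regularity and
Lemma~\ref{l:regular}\,(ii). Transporting $x_0$ forwards and $y_k$ backwards
gives $x_s\in K_U$, $y_s\in K_U^*$ of norm one with $\ip{y_s}{x_s}=1$. We use
the same letters for representatives and extensions as in Step 1. Define
$x_s',y_s'$ for $U'$ in the same way. The matrices
\[
B_s:=(1-\theta)A_s+\theta\bigl(x_sy_{s-1}^T+x_s'(y_{s-1}')^T\bigr)\in\cT_i
\]
map $x_{s-1}$ to $x_s$ in $U$, and $x_{s-1}'$ to $x_s'$ in $U'$.

Put $\beta:=\theta$ if $i<q$ and $\beta:=\delta$ if $i=q$. Then
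$B_s+\beta x_s(y_{s-1}')^T\in\cN_\delta$. Let $z_s$ be the trajectory of these
matrices with $z_0=x_0'$, and let $d_s:=z_s-B_s\cdots B_1x_0'$. With
$\gamma_s:=\ip{y_s'}{z_s}=1+\ip{y_s'}{d_s}$ we have
\[
d_s=\beta\sum_{r=1}^s\gamma_{r-1}B_s\cdots B_{r+1}x_r,\qquad
\ip{y_k}{d_k}=\beta\sum_{r=1}^k\gamma_{r-1}.
\]
If $i<q$, then $d_s\in V_i$, and so $\gamma_s=1$ for all $s$.

For $i=q$ we use that products of $s$ matrices from $\cT_q$ are $O(1+s)$. Indeed,
expand a block of the product as a sum over monotone paths through the atoms.
The times spent in the damped atoms contribute convergent geometric series, and
there are at most $s+1$ ways to divide the remaining time between $U$ and $U'$.
Hence $|d_s|\lesssim\delta k^2\max_{r<s}|\gamma_r|$. By induction there is a
$c_2>0$ such that $\delta k^2\le c_2$ implies $|\gamma_s-1|\le1/2$ for all $s$.

In both cases $\ip{y_k}{d_k}\ge\beta k/2$, while
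$v(d_k)\le2(1+\varepsilon)^kv(x_0')\lesssim\sigma_{i+1}$. From
\eqref{eq:steer} we obtain, for resonant $i$,
\begin{equation}
\label{eq:gain}
\sigma_i\lesssim\varepsilon\sigma_{i+1}\quad(i<q),\qquad\qquad
\delta\min\{\varepsilon^{-1},\delta^{-1/2}\}\,\sigma_q\lesssim\sigma_1
\quad(i=q,\ 0<\delta\le c_2).
\end{equation}

\emph{Step 4: conclusion.} Take a flag that attains $w$, let $\delta=0$, and let
\[
v(x):=\sup\{(1+\varepsilon)^{-t}|Sx|\midset t\ge0,\ S\in\cS_t(\cN)\}.
\]
Then $\sigma_1\ge1$, and \eqref{eq:gain} gives $\sigma_q\gtrsim\varepsilon^{-w}$.
If the products of length $t$ were $o(t^w)$, we would have
$\sigma_q=o(\varepsilon^{-w})$ as $\varepsilon\to0$. Since $\rho(\cN)\le1$, the
first assertion is proved.

Now take a flag that attains $m$. If $q$ is not resonant, then \eqref{eq:gain}
and \eqref{eq:steer} give $\delta\lesssim\varepsilon^m$. If $q$ is resonant, they
give $\delta\min\{\varepsilon^{-1},\delta^{-1/2}\}\lesssim\varepsilon^{m-1}$. Then
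either $\delta\lesssim\varepsilon^m$, or
$\delta^{1/2}\lesssim\varepsilon^{m-1}\le\varepsilon^{m/2}$. So in all cases
$\varepsilon\gtrsim\delta^{1/m}$. As $v$ was arbitrary, (J1) shows that
$\rho(\cN_\delta)\ge1+c\,\delta^{1/m}$ for small $\delta$.
\end{proof}

\begin{remark}
For $\cP=\R^{n\times n}$ the statement on H\"older exponents also holds if
$\rho(\cM)=0$. Then $\cM$ is strictly upper triangular in some basis, and
$m=n$. The estimate \eqref{eq:holder} is \cite[Theorem~2.3]{CS}. For optimality,
add a small multiple of the upper shift to $\cM$, so that some element has no
zero on its superdiagonal. Adding $\delta$ in position $(n,1)$ then produces a
determinant of order $\delta$.
\end{remark}

\begin{remark}
\label{r:lorentz}
For cones that are not polyhedral, flags of faces do not suffice. Let $K$ be
the cone of positive semidefinite $2\times2$ matrices and let $A$ be the map
$X\mapsto TXT^T$ with
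$T=\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. Flags of faces
have $q\le2$, but $\|A^t\|$ grows like $t^2$. The upper bounds for
$\cP=\R^{n\times n}$ remain valid for every cone.
\end{remark}

We now turn to perturbations that leave $\pi(K)$. By Theorem~\ref{t:exact},
$\rho$ is Lipschitz continuous on a full neighbourhood of a set $\cM$ with
$\rho(\cM)>0$ if and only if no nontrivial invariant subspace $V$ is resonant
with $\R^n/V$. This is not implied by $K$-irreducibility.

\begin{example}
Let $K=\R^n_+$ and $\cM=\{I,P\}$, where all entries of $P$ equal $1/n$. This set
is $K$-irreducible and $\rho(\cM)=1$. A basis of eigenvectors of $P$ gives an
invariant flag of length $n$, and all sections are resonant because $I\in\cM$.
Thus $\rho$ is Lipschitz continuous on the nonnegative sets near $\cM$, while
its optimal H\"older exponent on a full neighbourhood is $1/n$.
\end{example}

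The Lipschitz estimate does survive if the base point is held fixed.

\begin{corollary}
\label{c:point}
For every compact $\cM\subset\R^{n\times n}$ there is a $C$ such that
$\rho(\cN)\ge\rho(\cM)-CH(\cM,\cN)$ for all compact $\cN\subset\R^{n\times n}$
near $\cM$. If $\cM$ has an extremal norm, in particular if it is
$K$-nonresonant with $\rho(\cM)>0$, then
$|\rho(\cN)-\rho(\cM)|\le CH(\cM,\cN)$ for these $\cN$, with a suitable $C$.
\end{corollary}

\begin{proof}
We may assume $\rho(\cM)=1$. Let $p\le n$ be maximal with
$\rho(\wedge^p\cM)=1$. We claim that $\wedge^p\cM$ has unconstrained resonance
index $1$. This is trivial for $p=n$. For $p<n$, comparing singular values gives
$\|\wedge^2(\wedge^pS)\|=\|\wedge^{p-1}S\|\,\|\wedge^{p+1}S\|$, so that
$\rho(\wedge^2(\wedge^p\cM))<1$. If $T$ leaves a nontrivial subspace $V$
invariant and $W$ is the quotient by $V$, then
$\|T_V\|\,\|T_W\|\le\|\wedge^2T\|$. So $V\not\sim W$ for every nontrivial
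invariant subspace of $\wedge^p\cM$, which proves the claim. By
Theorem~\ref{t:exact},
\[
\rho(\cN)^p\ge\rho(\wedge^p\cN)\ge1-CH(\cM,\cN)
\]
for $\cN$ near $\cM$. The upper bound in the second statement is
\eqref{eq:ecc}.
\end{proof}

The lower bound in Corollary~\ref{c:point} is the statement (P2) conjectured in
\cite{EW}; the complex case follows on identifying $\mathbb{C}^n$ with
$\R^{2n}$. Parts of that conjecture appear in an online problem collection to
which many solutions have been submitted, see \cite{CS}, and we make no claim
of priority for this corollary.

\begin{remark}
For a differential inclusion $\dot x\in\{Ax\midset A\in\cM\}$, the closure of the
set of time-one evolution operators is a locally Lipschitz function of $\cM$,
by Gronwall's inequality. Its joint spectral radius is the growth rate of the
inclusion. So the Lipschitz and H\"older estimates of Theorems~\ref{t:char} and
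\ref{t:exact} carry over to continuous time, with resonance computed for this
set.
\end{remark}

\section{Conclusions}

Near a cone-preserving set of matrices with positive joint spectral radius,
the existence of extremal norms and the Lipschitz continuity of the joint
spectral radius are both equivalent to the absence of resonance between an
invariant face and its dual. For polyhedral cones and for unconstrained sets,
counting resonances along flags gives the exact local H\"older exponent and the
exact degree of growth of nearby products. Our constants come from compactness
arguments and, unlike those in \cite{CS}, are not explicit. We have proved
optimality only in discrete time. For resonant sets preserving a cone that is
not polyhedral, the exact exponent lies between $1/m_{\R^{n\times n}}(\cM)$ and
$1/2$, and we have not determined it. Remark~\ref{r:lorentz} suggests that more
than the lattice of faces is involved.

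\end{document}
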